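# Universality of Power-of-$d$ Load Balancing Down to Polylogarithmic Scales for General Service Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the JSQ($d$) scheme with the Join-the-Shortest-Queue (JSQ) policy in a system of $N$ parallel single-server queues. The service time distribution is arbitrary, and so are the arrival epochs and the initial state, provided there are $O(N)$ tasks in total. We construct a coupling under which, with high probability, the two occupancy processes stay within $\ell_1$-distance $O(N\log d/d+\log^2N)$ on a finite time interval. This order is optimal for every service time distribution and all $2\le d\le N/\log N$. We deduce the exact growth condition on $d$ for universality on every scale above $\log^2N$.

## 1. Introduction

In this paper we determine how closely the JSQ($d$) scheme, which sends each task to the shortest of $d$ sampled queues, follows the JSQ policy.

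Mukherjee [8, Section 1.4 and Chapter 2], reporting joint work with Borst, van Leeuwaarden and Whiting [9], proved two universality results for Poisson arrivals and exponential service times. At subcritical load the two schemes have the same fluid limit if $d\to\infty$. In the Halfin–Whitt regime they have the same diffusion limit, found by Eschenfeldt and Gamarnik [4], if $d/(\sqrt N\log N)\to\infty$. The proof needs the memoryless property and a limit theorem for JSQ on the scale in question. Non-exponential service times are left there for future work.

We show that both results are instances of one estimate, which holds for every service time distribution and every load, and which extends far below the diffusion scale. For example, when $d=N^{0.9}$ the two systems can be kept within $O(N^{0.1}\log N)$ tasks of each other, although each may fluctuate on the scale $\sqrt N$.

The closest later work is that of Bhamidi, Budhiraja and Dewaskar [2], for exponential service times. They extend the fluid limit to all loads and obtain near-critical diffusion limits for all growth rates of $d$; the quantity $\log d/d$ already appears in their analysis. You [11] proves stationary universality for policies that always use an idle server when one exists, also for exponential service times.

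For non-exponential service times, Bramson, Lu and Prabhakar [3] and Aghajani and Ramanan [1] treat fixed $d$. Liu, Gong and Ying [7] prove vanishing stationary waiting probabilities for Coxian distributions below the Halfin–Whitt load. A comparison on general scales appears in [8, Chapter 5], but only for exponential infinite-server pools.

Section 2 states the results. Section 3 derives a representation of one system, and Section 4 compares two systems deterministically. The coupling is constructed in Section 5, and the proofs are completed in Section 6.

## 2. Model description and main results

### 2.1 Model and notation

There are $N$ first-come-first-served queues, each with room for $b\le\infty$ tasks. A task sent to a full queue is lost. Fix $T>0$. An *input* specifies the initial queue lengths, the remaining service times of the tasks initially in service, and the arrival epochs in $(0,T]$. It is a *$\kappa$-input* if it contains at most $\kappa N$ tasks. Random inputs are covered by conditioning on them.

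All other service times are i.i.d., independent of the input, with distribution function $G$. We require only $G(0)=0$, and write $\bar G=1-G$. At any instant, completions are handled first and arrivals are then handled one at a time.

JSQ($d$) samples $d$ servers in random order, with or without replacement, and selects the first one with a shortest queue. JSQ breaks ties uniformly at random. Let $Q_i(t)$ be the number of servers with at least $i$ tasks. For two systems with the same input, the second marked by primes, put
$$\Delta=\sup_{t\le T}\sum_{i\ge1}|Q_i(t)-Q_i'(t)|.$$
Two schemes are *$g(N)$-alike* if they can be coupled so that $\Delta/g(N)\to0$ in probability. This is the $\ell_1$ version of the notion in [8].

### 2.2 Universality result

**Theorem 1 (Universality for general service times).** *For all $G,T,\kappa$ and $q>0$ there is a constant $C$ with the following property. For all $2\le d\le N$, every $b$ and every $\kappa$-input, JSQ($d$) and JSQ can be coupled so that*
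$$\mathbb P\Big(\Delta>C\Big(\frac{N\log d}{d}+\log^2N\Big)\Big)\le N^{-q}.$$

No density or moment of $G$ is needed. The arrivals may be time-varying or bursty, and may overload the system.

### 2.3 Necessary condition

When $G$ has mean one, the *Halfin–Whitt input* is defined as follows. Arrivals are Poisson with rate $\lambda(N)$, where $(N-\lambda(N))/\sqrt N\to\beta>0$. Initially $\lfloor\lambda(N)\rfloor$ servers hold one task each, with i.i.d. remaining service times of density $\bar G$, and the other servers are idle.

**Theorem 2 (Matching lower bounds).** *Let $b\ge2$ and $d=d(N)\ge2$. The following hold for every $G$ and under every coupling of JSQ($d$) and JSQ.*

*(i) There are $2$-inputs such that $\mathbb P\big(\Delta\ge N\log d/(100d)\big)\to1$ whenever $d\le N/2$.*

*(ii) For the Halfin–Whitt input, $0<\alpha\le1/2$ and $d\le N^{1-\alpha}$,*
$$\liminf_{N\to\infty}\mathbb P\Big(\Delta\ge\frac{\alpha}{20}\min\Big\{\frac{N\log d}{d},\,N^{1-\alpha}\Big\}\Big)>0.$$

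**Corollary 3 (Exact growth condition).** *Let $b\ge2$, $2\le d(N)\le N$ and $g(N)/\log^2N\to\infty$. For every $G$, the schemes JSQ($d(N)$) and JSQ are $g(N)$-alike for all sequences of inputs with $O(N)$ tasks if and only if*
$$\frac{N\log d(N)}{d(N)}=o(g(N)).$$
*If $N^\alpha\le g(N)\le N^{1-\alpha}$ for some $\alpha>0$, the condition is already necessary for the Halfin–Whitt input.*

For $g(N)=N$ and $g(N)=\sqrt N$ the condition reads $d(N)\to\infty$ and $d(N)/(\sqrt N\log N)\to\infty$, respectively. For exponential $G$ these two cases recover the process-level universality results of [8, Chapter 2].

### 2.4 Proof strategy

Following [8, 9], we regard JSQ($d$) as a "sloppy" form of JSQ. Call a scheme *symmetric* if it first selects a queue length by a randomized rule depending on $(Q_i)_{i\ge1}$, and then selects a uniformly random server with that length. Given an integer $n$, call an arrival *good* if at most $n$ servers have a strictly shorter queue than the selected one, and *bad* otherwise.

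**Theorem 4 (Sloppy schemes).** *For all $G,T,\kappa,q$ there are constants $C_*$ and $C$ such that, for $n\ge C_*\log^2N$, any two symmetric schemes with the same $\kappa$-input can be coupled so that*
$$\mathbb P(\Delta>Cn)\le N^{-q}+\pi+\pi'.$$
*Here $\pi$ and $\pi'$ are their respective probabilities of having more than $n$ bad arrivals.*

We study the set of servers with at most $\ell$ tasks. A server enters this set just as it begins a fresh service, and leaves it by nearly uniform selection. This gives equations with a martingale noise term, and we show that their solutions depend on the noise in a Lipschitz manner. We then construct a coupling under which the two martingale terms differ by only $O(\sqrt n\log N)$.

The reflection argument in Section 4 follows the descriptions of JSQ in [2, 4]. Splitting service completions into a convolution and a martingale, and arguing on short intervals, are familiar from many-server queues [6, 10].

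## 3. Representation of a single system

In Sections 3–5, $C$ denotes constants that depend only on $G,T,\kappa,q$, and $C_*$ is chosen last. Since $\Delta\le2\kappa N$, we may assume that $N$ is large and $n\le N/2$. *With overwhelming probability* means with probability at least $1-N^{-q'}$, for a fixed $q'$ as large as needed. Put $\eta=10^{-3}$ and fix $\varepsilon>0$ with $G(\varepsilon)\le\eta$.

### 3.1 Two reductions

**Simultaneous events.** We may assume that no two arrivals or completions in the same system coincide. To see this, shift the initial completion times and then the successive arrival epochs by $\zeta z_1<\zeta z_2<\cdots$, with generic $z_i>0$. Almost surely there are then no ties. As $\zeta\downarrow0$ along a sequence, the finite list of event times and successive states converges in law to that of the original system.

Apply Theorem 4 to the shifted inputs with horizon $T+1$, and take a weak limit of the couplings. The probabilities $\pi,\pi'$ converge. The bound on the distance passes to the limit at non-event times, and then at all $t\le T$ by right-continuity.

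**Long queues.** Put $L=\min\{b,\lceil2\kappa\rceil+1\}$. If $L<b$, fewer than $N/2$ servers can have $L$ or more tasks, so every arrival to such a server is bad.

If a server initially has $k>L$ tasks, give its first $k-L+1$ tasks the same service times in both systems. Condition on these times and merge these tasks into one. This changes neither $Q_1,\dots,Q_L$ nor the difference between a server's queue lengths in the two systems. After merging, tasks in positions beyond $L$ are created only by bad arrivals.

All pathwise statements below refer to the event that each system has at most $n$ bad arrivals. On this event, each system has at most $n$ completions at queue lengths above $L$, and the levels $i>L$ contribute at most $2n$ to $\Delta$. It remains to compare $Q_1,\dots,Q_L$.

### 3.2 Sample-path identities

The *class* of a server is the minimum of its queue length and $L$. An arrival or a completion has the class of its server just before the event. A service start has the class of its server just after the event. Let $v_\ell(t)$ be the number of servers of class at most $\ell$, so that $v_0$ counts the idle servers and $v_L=N$. Define the counting processes:

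- $B_\ell$: starts of class at most $\ell$;
- $D_\ell$: completions of class at most $\ell$;
- $J_\ell$: completions after which the server has class at most $\ell$;
- $R_\ell$: arrivals of class $\ell$ for $\ell<L$, with $R_L=0$.

Write $X(s,u]=X(u)-X(s)$. We have $J_L=D_L$, and for $1\le\ell\le L$,
$$dv_\ell=dJ_\ell-dD_\ell-dR_\ell,\qquad dJ_\ell=dB_\ell+dv_0,\qquad 0\le D_\ell(s,u]-J_{\ell-1}(s,u]\le n.\tag{1}$$

Fix a level $1\le\ell\le L$, which we omit from the notation when possible. If $\ell<L$, call a good arrival of class $\ell$ a *removal*, and a good arrival of higher class a *reset*. There are none of either for $\ell=L$. Put $\rho(r)=1/v(r-)$ at a removal, $\rho(r)=1$ at a reset, and $\rho(r)=0$ otherwise. For $X\in\{B,D,J\}$ define
$$P(s,u)=\prod_{r\in(s,u]}(1-\rho(r)),\qquad \hat X(s,u)=\int_{(s,u]}P(r,u)\,dX(r).$$

If $y(r)=(1-\rho(r))y(r-)+f(r)$ at every event, then $y(u)=P(s,u)y(s)+\sum_{r\in(s,u]}P(r,u)f(r)$. Moreover $\sum_{r\in(s,u]}P(r,u)\rho(r)\le1$. We have $v\le n$ at a reset, and $v_0\le n$ whenever $\rho>0$. Writing $\pm n$ for a term of absolute value at most $n$, we therefore obtain
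$$v(u)=P(s,u)v(s)+\hat J(s,u)-\hat D(s,u)\pm n,\tag{2}$$
$$v_0(u)=P(s,u)v_0(s)+\hat J(s,u)-\hat B(s,u)\pm n.\tag{3}$$
In (2), resets and bad arrivals each contribute at most $n$, with opposite signs. Since $J-D$ is nondecreasing,
$$P(s,u)v(s)\le v(u)+n.\tag{4}$$

For $u\le t\le T$, let $H(u,t)$ be the number of busy servers of class at most $\ell$ at time $u$ whose current service ends after $t$. Thus $H(u,u)=v(u)-v_0(u)$. Define $\xi$ by
$$H(u,t)=P(s,u)H(s,t)+\int_{(s,u]}P(r,u)\bar G(t-r)\,dB(r)+\xi(s,u,t).\tag{5}$$

Call the removals and the starts of class at most $\ell$ *marked* events. At a marked event $r$, let $E_r$ be the end of the current service at the server concerned. Let $\phi(r,t)$ be the conditional probability that $E_r>t$. For a start it is $\bar G(t-r)$. For a removal it is the fraction of class-$\ell$ servers whose service ends after $t$, and hence
$$\big|\phi(r,t)-H(r-,t)/v(r-)\big|\le n\rho(r).\tag{6}$$
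Put $\mu(r,t)=\mathbf 1\{E_r>t\}-\phi(r,t)$ at a marked start, minus this quantity at a removal, and zero at all other times. Checking each type of event gives
$$\xi(s,u,t)=\sum_{r\in(s,u]}P(r,u)\big(\mu(r,t)+e(r,t)\big),\qquad |e(r,t)|\le n\rho(r)+\mathbf 1\{r\text{ is a bad arrival}\}.\tag{7}$$
Hence $|\xi-M|\le2n$, where
$$M(s,u,t)=\sum_{r\in(s,u]}P(r,u)\mu(r,t).$$

### 3.3 Martingale estimates

**Lemma 5.** *Let $(\mu_i)_{i\le CN}$ be martingale differences with $|\mu_i|\le2$ and conditional variances $\sigma_i^2$. With overwhelming probability,*
$$\Big|\sum_{i\in\mathcal I}(p_i-\tilde p_i)\mu_i\Big|\le C\Big(\log N\sum_{i\in\mathcal I}|p_i-\tilde p_i|\sigma_i^2\Big)^{1/2}+C\log N$$
*simultaneously for all index intervals $\mathcal I$ and all nondecreasing $p,\tilde p:\mathcal I\to[0,1]$.*

*Proof.* Freedman's inequality [5] states that the probability that, for some $k$, both $\sum_{i\le k}\mu_i\ge x$ and $\sum_{i\le k}\sigma_i^2\le V$ is at most $\exp(-x^2/(2V+4x))$. A union bound over signs, left endpoints and integers $V$ gives the case $p=1$, $\tilde p=0$.

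In general, write $p_i-\tilde p_i=\int_0^1(\mathbf 1\{p_i>y\}-\mathbf 1\{\tilde p_i>y\})\,dy$. For each $y$ the integrand is plus or minus the indicator of an interval. Jensen's inequality finishes the proof. ∎

**Lemma 6.** *There is a deterministic grid of at most $CN$ points in $[0,T]$, containing $0$ and $T$, with the following property. With overwhelming probability, $\sum_r|\mu(r,t)-\mu(r,t^+)|\le C\log N$ for all $t\le T$, where $t^+$ is the first grid point not smaller than $t$.*

*Proof.* Realize the system as follows. From each initial completion time and each arrival epoch, start an independent renewal process with increment law $G$, which we call a *line*. Let it supply the service times of the busy period, if any, that continues from that completion or opens at that arrival. Every completion time is then a point of some line.

The mean number of points of all lines in $[0,T]$ is at most $CN$. Choose the grid so that each open gap has length at most $\varepsilon$ and mean number of points at most one. Given that a line visits a gap, its number of further points there has a geometric tail with ratio $\eta$. By independence, the number $X$ of points in a gap satisfies
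$$\mathbb E\,e^X\le e^{3\mathbb EX}.\tag{8}$$
So with overwhelming probability every closed gap $\Gamma$ contains at most $C\log N$ completion times.

Each service is involved in at most two marked events, so $\sum_r\mathbf 1\{E_r\in\Gamma\}\le C\log N$. Lemma 5, applied to the centered indicators, gives the same bound for the sum of their conditional probabilities. These two sums together bound the sum in the statement. ∎

**Lemma 7.** *With overwhelming probability, the following hold for all levels and all $s\le u\le t\le T$ with $u-s\le\varepsilon$:*
$$|M(s,u,t)|\le C\sqrt{v(u)+n}\,\log N,\qquad|\xi(s,u,t)|\le\eta v(u)+3n,\qquad\hat B(s,u)\le2v(u)+4n,\tag{9}$$
$$\sum_{r\in(s,u]\text{ marked}}\min\Big\{P(r,u),\frac{x}{v(r)+n}\Big\}\le Cx\log N\qquad\text{for all }x\ge1.\tag{10}$$

*Proof.* At a removal the summand in (10) is at most $x\rho(r)\min\{1,NP(r,u)\}$. Since $P(r,u)\le\exp(-\sum_{r'\in(r,u]}\rho(r'))$, the removals contribute at most
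$$x\int_0^\infty\min\{1,Ne^{1-y}\}\,dy=x(2+\log N).$$
Taking $x=v(u)+2n$ and using (4), we see that the weights $P(r,u)$ of the removals add up to at most $C(v(u)+n)\log N$. Lemmas 5 and 6 now give
$$|M(s,u,t)|\le C\sqrt{\hat B(s,u)\log N}+C\sqrt{v(u)+n}\,\log N.$$
Equation (5) with $t=u$ yields $(1-\eta)\hat B(s,u)\le v(u)+2n+|M(s,u,u)|$. As $n\ge\log^2N$, these two inequalities imply $\hat B(s,u)\le C(v(u)+n)$, and thus the first bound in (9). For large $C_*$ that bound is at most $\eta v(u)+n$, which gives the other two.

It remains to treat the starts in (10). The function $F(r)=P(r,u)\hat B(s,r)$ increases by $P(r,u)$ at each marked start and is otherwise constant. By (9), $F(r)\le4P(r,u)(v(r)+n)$. The starts therefore contribute at most $\int_0^{\kappa N}\min\{1,4x/y\}\,dy\le Cx\log N$. ∎

**Lemma 8.** *Suppose (9) holds. Then $[0,T]$ can be cut into at most $m=\lceil T/\varepsilon\rceil(1+L/\eta)$ blocks $[a,a']$, each of length at most $\varepsilon$, such that at every level*
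$$H(a,a)-H(a,a')\le5\eta v(a)+8n.\tag{11}$$

*Proof.* First cut $[0,T]$ into periods of length at most $\varepsilon$. Consider a period starting at $s$. For each level, order the completion times of the services counted by $H(s,s)$, and cut the period at every $(\lfloor\eta v(s)\rfloor+1)$-th of them. This makes at most $1/\eta$ cuts per level. For a resulting block, (5) gives
$$H(a,a)-H(a,a')\le P(s,a)(\eta v(s)+1)+\eta\hat B(s,a)+|\xi(s,a,a)|+|\xi(s,a,a')|.$$
Now apply (4) and (9). ∎

## 4. Deterministic comparison

We begin with a stability property of proportional removal. Its constant does not depend on the number of steps.

**Lemma 9.** *Let $w_k=p_kw_{k-1}+\beta_k$ for $1\le k\le\bar k$, where $w_0,\beta_k\ge0$ and $p_k\in[0,1]$, and put $x_k=w_0p_1\cdots p_k$. Define primed sequences in the same way. Let $\delta>0$, and suppose that $|w_k-w_k'|\le\delta$ for all $k$ and $|\sum_{k\in\mathcal I}(\beta_k-\beta_k')|\le\delta$ for all intervals $\mathcal I$. Then $|x_{\bar k}-x_{\bar k}'|\le7\delta$.*

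*Proof.* Put $c_k=x_k/w_k$, with $0/0=0$, and $o_k=(1-p_k)w_{k-1}$. The sequence $c_k$ is nonincreasing in $[0,1]$, and $x_{k-1}-x_k=c_{k-1}o_k$. Since $o_k=\beta_k-(w_k-w_{k-1})$, sums of $o_k-o_k'$ over intervals have absolute value at most $3\delta$.

Let $j$ be the last index with $x_j-x_j'\le\delta$, and suppose $j<\bar k$. We have $|p_{j+1}w_j-p_{j+1}'w_j'|\le2\delta$ and $(c_j-c_j')w_j=x_j-x_j'+c_j'(w_j'-w_j)\le2\delta$. Hence $x_{j+1}-x_{j+1}'\le4\delta$.

For $k>j$ we have $c_k\ge(x_k'+\delta)/(w_k'+\delta)\ge c_k'$. Summation by parts then gives
$$x_{\bar k}-x_{\bar k}'\le4\delta+\sum_{k=j+2}^{\bar k}c_{k-1}(o_k'-o_k)\le7\delta.$$
The lower bound follows by symmetry. ∎

Now take two systems that satisfy (9), and a block $[a,a']$ of the first system. In each system put $w(u)=P(a,u)v(a)+\hat J(a,u)$. By (2) and (3),
$$w(u)=v(u)+\hat D(a,u)\pm n,\qquad \hat B(a,u)=w(u)-v_0(u)-P(a,u)H(a,a)\pm n.\tag{12}$$
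In particular, $v(u)$ and $\hat B(a,u)$ are at most $w(u)+n$.

We say that the systems are *$\Lambda$-close on $[a,u^*]$* if the quantities
$$|v_0(u)-v_0'(u)|,\quad|v(u)-v'(u)|,\quad|H(u,t)-H'(u,t)|,\quad|\hat D(s,u)-\hat D'(s,u)|,$$
$$\big(\max\{w(s),w'(s)\}+2n\big)\,|P(s,u)-P'(s,u)|$$
are at most $\Lambda$ at every level, for all $a\le s\le u\le u^*$ and $u\le t\le T$.

**Proposition 10.** *Let $u^*\in[a,a']$ and $\theta\ge n$. Suppose that the systems are $\theta$-close on $[a,a]$, and that $|\xi(a,u,t)-\xi'(a,u,t)|\le\theta$ at every level for $a\le u\le u^*$ and $u\le t\le T$. Then they are $C_0\theta$-close on $[a,u^*]$, where $C_0\ge1$ depends only on $L$.*

*Proof.* Let $z$ be the maximum of $|\hat D(s,u)-\hat D'(s,u)|$ over all levels and $a\le s\le u\le u^*$. Put $\delta=3z+(2L+6)\theta$.

*Step 1: occupancy states.* Let $Z_\ell=v_0+\dots+v_{\ell-1}$, let $A$ count all arrivals, and let $W_\ell$ count the arrivals of class at least $\ell$. Then $dZ_\ell=dJ_{\ell-1}-dA+dW_\ell$.

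Let $\tau$ be the last good arrival of class at least $\ell$ in $(a,u]$ in the first system, with $\tau=a$ if there is none. Then $P_\ell(\tau,u)=1$ and $W_\ell(\tau,u]\le n$. By (1),
$$Z_\ell(u)\le Z_\ell(\tau)+\hat D_\ell(\tau,u)-A(\tau,u]+n,$$
$$Z_\ell'(u)\ge Z_\ell'(\tau)+\hat D_\ell'(\tau,u)-A(\tau,u]-n.$$
If $\tau>a$ then $Z_\ell(\tau)\le Ln$, so in either case $Z_\ell(\tau)-Z_\ell'(\tau)\le L\theta$. By symmetry, $|Z_\ell-Z_\ell'|\le z+(L+2)\theta$. Together with (12), this shows that $|v_0-v_0'|$, $|v-v'|$ and $|w-w'|$ are at most $\delta$.

*Step 2: the products $P$.* We claim that
$$(w(s)+n)\,|P(s,u)-P'(s,u)|\le9\delta.\tag{13}$$
This is trivial for $\ell=L$. For $\ell<L$ it suffices to show that $|w(s)P(s,u)-w'(s)P'(s,u)|\le7\delta$.

Suppose that one system, say the first, has a reset at $\tau\in(s,u]$. Then $P(s,u)=0=w(\tau)$, while $w'(s)P'(s,u)\le w'(\tau)\le\delta$. If neither system has a reset, then $P_{\ell+1}=P_{\ell+1}'=1$ on $[s,u]$. By (1), the increments of $J_\ell$ and $J_\ell'$ there differ by at most $z+n\le\delta$. Lemma 9 applies, with one step for each event time of either system.

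*Step 3: service starts.* By (12) and (13), $|\hat B(a,s)-\hat B'(a,s)|\le12\delta$. Hence $\int_{(a,s]}P(r,u)\,dB(r)=P(s,u)\hat B(a,s)$ differs from its primed version by at most $21\delta$. For monotone $f$ with values in $[0,c]$, summation by parts gives
$$\Big|\int_{(a,u]}f(r)P(r,u)\,dB(r)-\int_{(a,u]}f(r)P'(r,u)\,dB'(r)\Big|\le42c\delta.\tag{14}$$

*Step 4: completions.* Subtracting (3) from (2) gives $\hat D(s,u)=P(s,u)H(s,s)-H(u,u)+\hat B(s,u)\pm2n$. Insert (5), started at $a$, for both values of $H$:
$$\begin{aligned}\hat D(s,u)={}&P(a,u)\big(H(a,s)-H(a,u)\big)+\int_{(a,u]}P(r,u)\big(G(u-r)-G(s-r)\big)\,dB(r)\\&+P(s,u)\xi(a,s,s)-\xi(a,u,u)\pm2n.\end{aligned}$$
Compare this with the primed identity:

- By (11) and (13), the first terms differ by at most $45\eta\delta+10\theta$.
- By (14), used twice with $c=\eta$, the integrals differ by at most $84\eta\delta$.
- By (9), (13) and the hypothesis, the $\xi$-terms differ by at most $9\eta\delta+5\theta$.

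Therefore $z\le138\eta\delta+19\theta$. As $414\eta<1/2$, both $z$ and $\delta$ are at most a multiple of $\theta$ depending only on $L$. Finally, (5), (13) and (14) give $|H(u,t)-H'(u,t)|\le51\delta+2\theta$. ∎

## 5. Coupling and martingale comparison

### 5.1 The coupling construction

Put $\Lambda=17C_0^mn$ and $K=\lceil(m+10)\Lambda\rceil$, so that $K\le Cn$. Take the following independent lists of i.i.d. random variables:

- a *service list* with law $G$ for each class $1,\dots,L$;
- a *selection list* and a *spare list*, both uniform on $(0,1)$, for each class $1,\dots,L-1$.

A uniform variable $U$ determines a removal at level $\ell$ as follows. Rank the $k$ servers of class $\ell$ by decreasing completion time and take the one of rank $\lceil kU\rceil$. Then $E_r>t$ exactly when $U\le\phi(r,t)$. All other routing choices use additional independent variables.

The **second system** ignores the first. At a start of class $k$ it reads its next entry of service list $k$. At a removal at level $\ell$ it reads its next entry of selection list $\ell$.

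The **first system** chooses a list by the rules below, and reads the first entry of that list that neither system has yet read. If both systems have an event at the same instant, the second acts first, and we regard these as consecutive steps.

The *lead* of a list is the number of its entries read by the first system and not yet by the second. An entry is *skipped* if the second system reaches it first, which happens only at lead zero. Let $Y_\ell$ be the number of entries read by the first system from service lists $1,\dots,\ell$, minus $B_\ell'$. The rules are:

1. At a removal at level $\ell$, use selection list $\ell$ if its lead is below $4K$, and spare list $\ell$ otherwise.
2. At a start of class $k$, set $j=L$. Replace $j$ by $j-1$ as long as $j\ge2$ and
$$Y_{j-1}\le-2K\qquad\text{or}\qquad\big(k\le j-1\text{ and }Y_{j-1}<2K\big).$$
Then use service list $j$.

Every entry read by the first system is independent of the joint past, so both systems have the correct laws. Rule 2 is needed because, in the setting of Lemma 12 below, we control $B_k-B_k'$ only for $k\ge\ell$.

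Fix a list, a level and a grid point $t$. Let $\mu_i$ and $\mu_i'$ be the values of $\mu(\cdot,t)$ and $\mu'(\cdot,t)$ at the events where the two systems read entry $i$, or zero if there is no such event. Condition on all randomness outside the list and on its first $i-1$ entries. This determines whether, when and in which state each system reads entry $i$. Indeed, the second system is autonomous, and the first can read the entry only if it gets there first.

Thus $\mu_i$, $\mu_i'$ and $\mu_i-\mu_i'$ are martingale differences in one filtration. From now on we work on the event, of overwhelming probability, that Lemma 5 holds for all these sequences and for each system's own sequences $(\mu(r,t))_r$, and that Lemmas 6 and 7 hold in both systems. These bounds are simultaneous over all intervals, so it does not matter that the blocks are random.

### 5.2 Comparison of the martingale terms

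Write $\operatorname{osc}$ for oscillation and $\operatorname{TV}$ for total variation.

**Lemma 11.** *Let $y=f+g+h$ be step functions with $\operatorname{osc}y\le cK$ and $\operatorname{osc}f\le K$. Suppose that $h$ has jumps $\pm1$, and that the value of $y$ after any upward jump of $h$ is at least $3K$ below its value after any downward jump. Then $\operatorname{TV}(h)\le(c+3)(K+\operatorname{TV}(g))$.*

*Proof.* Between consecutive jumps of $h$ with opposite signs, $g$ varies by at least $2K-1\ge K$. So there are at most $1+\operatorname{TV}(g)/K$ runs of jumps with equal signs. The length of a run is at most $(c+1)K+1$ plus the variation of $g$ during the run. ∎

In the rest of this section, $[a,a']$ is a block and $u^*\in[a,a']$. **We assume that the systems are $\Lambda$-close on all earlier blocks and on $[a,u^*]$.**

We first bound the leads up to time $u^*$. Since $dB_L=dD_L-dv_0$ and $P_L=1$, we have $|Y_L|\le K$. For $\ell<L$, Rule 2 ensures $Y_\ell\le2K$. While $Y_\ell\le-2K$, the first system does not use list $\ell+1$, so $Y_{\ell+1}-Y_\ell$ cannot increase. Hence $\operatorname{osc}Y_\ell\le4K+\operatorname{osc}Y_{\ell+1}$, and so $\operatorname{osc}Y_\ell\le4LK$.

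The lead of service list $\ell$ is $Y_\ell-Y_{\ell-1}$ reflected at zero, where $Y_0=0$. Thus each service list has lead at most $8LK$ and at most $8LK$ skipped entries. Each selection list has lead at most $4K$.

**Lemma 12.** *Fix a level and an interval $I=(s,u]\subset(a,u^*]$. Suppose that $v,v'>K$ on $[s,u]$ and $\sum_{r\in I}(\rho(r)+\rho'(r))\le1/2$. Then for every grid point $t\ge u$,*
$$\Big|\sum_{r\in I}\mu(r,t)-\sum_{r\in I}\mu'(r,t)\Big|\le C\sqrt K\log N.$$

*Proof.* Consider a service or selection list. The entries read for the first time during $I$ form an index interval, and so do those read by the second system during $I$. Let $\mathcal I$ be their intersection. Their symmetric difference consists of at most two intervals of length at most $CK$, which contribute at most $C\sqrt{K\log N}$ by Lemma 5.

By Lemma 5 again, it suffices to prove two facts:

- for each such list, the conditional variances of $\mu_i-\mu_i'$ over $\mathcal I$ add up to at most $CK\log N$;
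- at most $CK\log N$ entries of spare list $\ell$ are read during $I$.

If entry $i\in\mathcal I$ is read by both systems, at times $r_i<r_i'$, it is counted in the lead throughout $[r_i,r_i')$. Therefore, for any function $f$,
$$\sum_i|f(r_i)-f(r_i')|\le CK\operatorname{TV}_I(f).\tag{15}$$

*Service lists.* As $v,v'>n$, there are no resets in $I$. So $P_k=P_k'=1$ on $I$ for $k>\ell$ and for $k=L$. By (1), for $\ell\le k\le L$,
$$\operatorname{osc}_I(J_k-J_k')\le2\Lambda,\qquad\operatorname{osc}_I(B_k-B_k')\le4\Lambda.\tag{16}$$
Separating simultaneous events adds at most 2 to these oscillations and to the one in the next part, which leaves them below $K$.

Call a start in the first system *$k$-misplaced* if exactly one of its class and its list is at most $k$. Let $m_k$ count such starts in $I$, so that $m_L=0$. For $k<L$, the process $Y_k-(B_k-B_k')$ has three kinds of jumps:

- upward jumps, which occur only when $Y_k\le-2K$;
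- downward jumps that use list $k+1$, which occur only when $Y_k=2K$;
- downward jumps that use a higher list, which are also $(k+1)$-misplaced.

Lemma 11, with the third kind placed in $g$, gives $m_k\le C(K+m_{k+1})$ for $k\ge\ell$. Hence $m_\ell\le CK$.

The skipped and $\ell$-misplaced entries thus contribute at most $CK$ to the variance. For any other entry, either $\mu_i=\mu_i'=0$, or the variance is at most $|G(t-r_i)-G(t-r_i')|$. By (15), these terms add up to at most $CK$.

*Selection list: entries read by only one system.* Write $P=P(\cdot,u)$ and $P'=P'(\cdot,u)$, both of which are at least $1/2$ on $I$. By (1), the difference between the two numbers of removals equals $f+g$ on $I$, up to a constant. Here
$$f=(J-J')-(v-v')-\int\frac{P\,dD-P'\,dD'}{P},$$
and $g$ is the sum of $\int(1-P'/P)\,dD'$ and a correction for bad arrivals of total variation at most $2n$.

The signed measure $P\,dD-P'\,dD'$ has absolute mass at most $2\Lambda$ on every interval, and $1/P$ is monotone with values in $[1,2]$. With (16), this gives $\operatorname{osc}_If\le8\Lambda$. At the $j$-th jump $r$ of $D'$ in $I$ we have $w'(r)\ge\hat D'(s,r)\ge j/2$, and so $|P(r,u)-P'(r,u)|\le2\Lambda/j$. Hence $\operatorname{TV}_I(g)\le CK\log N$.

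Up to a constant, the lead equals $f+g$, plus the number of skipped entries, minus the number of spare entries read. Skips occur at lead $0$ and spare readings at lead $4K$. By Lemma 11, there are at most $CK\log N$ of either in $I$.

*Selection list: entries read by both systems.* Such an entry has variance at most $|\phi(r_i,t)-\phi'(r_i',t)|$. Put $c(r)=H'(r-,t)/v'(r-)$. By (6) and closeness, the variance is at most
$$(n+2\Lambda)\rho(r_i)+n\rho'(r_i')+|c(r_i)-c(r_i')|.$$
The first two terms add up to at most $CK$. By (15), it remains to show that $\operatorname{TV}_I(c)\le C\log N$.

The function $c$ changes only at marked starts and class-$\ell$ arrivals of the second system, and then by at most $1/v'(r)$. Removals contribute at most $2\sum_I\rho'\le1$, and bad arrivals at most $n/K\le1$. At the $j$-th marked start $r$ in $I$, (9) gives $j\le2\hat B'(s,r)\le12v'(r)$. So the starts contribute at most $C\log N$. ∎

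**Proposition 13.** *At every level, $|\xi(a,u,t)-\xi'(a,u,t)|\le5n$ for all $a\le u\le u^*$ and $u\le t\le T$.*

*Proof.* We show that $|M(a,u,t)-M'(a,u,t)|\le C\sqrt K\log N$. For large $C_*$ this is at most $n$, which suffices by (7). By Lemma 6 we may assume that $t$ is a grid point.

Let $s$ be the first time in $[a,u]$ such that $v,v'>K$ throughout $[s,u]$, with $s=u$ if there is none. We have $M(a,u,t)=P(s,u)M(a,s,t)+M(s,u,t)$. Either $s=a$ or $v(s),v'(s)\le2K$. By (9), the first term is thus at most $C\sqrt K\log N$ in absolute value, in both systems.

Put $p(r)=\min\{P(r,u),P'(r,u)\}$. Closeness and (12) give
$$0\le P(r,u)-p(r)\le\min\{P(r,u),\,\Lambda/(v(r)+n)\}.$$
By (10) and Lemma 5, replacing the weights in $M(s,u,t)$ by $p$ costs at most $C\sqrt K\log N$. The same holds in the second system. What remains is
$$\int_0^1\sum_{r\in I_y}\big(\mu(r,t)-\mu'(r,t)\big)\,dy,\qquad I_y=\{r\in(s,u]:p(r)>y\}.$$
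On $I_y$, each of $\rho$ and $\rho'$ is at most $1/K$ and sums to at most $1+\log(1/y)$. The events in $I_y$ can therefore be split into at most $C(1+\log(1/y))$ intervals to which Lemma 12 applies. Integrating over $y$ completes the proof. ∎

## 6. Proofs of the main results

### 6.1 Universality

*Proof of Theorem 4.* Use the coupling of Section 5.1. Number the blocks of the first system $j=0,1,\dots$, and put $\theta_j=17C_0^jn$. We show by induction that the systems are $\theta_{j+1}$-close on block $j$. They are $\theta_j$-close at its left endpoint $a$, by the induction hypothesis or because the initial states agree.

We claim that $|\xi(a,u,t)-\xi'(a,u,t)|\le5n$ throughout the block. This holds at $u=a$, and for fixed $t$ both terms are constant between events. Suppose the claim holds before an event time $u^*$. By (7), (9) and $\rho(u^*)v(u^*-)\le n$, the jump of $\xi(a,\cdot,t)$ at $u^*$ is at most
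$$\rho(u^*)\big(\eta v(u^*-)+3n\big)+1+n\le6n,$$
and likewise for $\xi'$. The difference is thus at most $17n\le\theta_j$ up to and including $u^*$.

Proposition 10 now shows that the systems are $\theta_{j+1}$-close, and hence $\Lambda$-close, on $[a,u^*]$. Proposition 13 then restores the bound $5n$ at $u^*$. This proves the claim, and Proposition 10 completes the induction.

Since $Q_{\ell+1}=N-v_\ell$ for $\ell<L$, Section 3.1 yields $\Delta\le L\Lambda+2n\le Cn$. ∎

*Proof of Theorem 1.* Both schemes are symmetric, and JSQ has no bad arrivals. Take $n=\lceil C(N\log d/d+\log^2N)\rceil$ with $C$ large; we may assume $n\le N/2$. Under JSQ($d$), an arrival is bad only if the sample misses the $n$ shortest queues. This has conditional probability at most $e^{-dn/N}\le1/d$.

The number of bad arrivals is therefore dominated by a binomial variable with mean at most $\kappa N/d\le n/6$, which exceeds $n$ with probability at most $2^{-n}$. Apply Theorem 4 with $q+1$ in place of $q$. ∎

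### 6.2 Lower bounds

**Lemma 14.** *Consider JSQ($d$) with $d\le N/2$ and $b\ge2$, and let $k\le N/4$. Suppose that at time $s$ at least $N/2$ servers are busy with services ending after $u$, and that $(s,u]$ contains $\nu$ arrivals. The conditional probability that $v_0\le k$ and $Q_2\le k$ throughout $[s,u]$ is at most $\mathbb P(\mathrm{Bin}(\nu,p)\le k)$, where $p=\frac14e^{-4kd/N}$.*

*Proof.* While both bounds hold, at least $N/4$ of these servers have exactly one task. An arrival joins one of them if it is sampled first and no idle server is sampled. This has probability at least $\frac14(1-2k/N)^d\ge p$. Each server that receives a second task in this way is still counted in $Q_2(u)$. ∎

*Proof of Theorem 2(i).* Choose $\tau\in(0,T]$ with $G(\tau)\le N^{-2}$. Let server $i$ start with one task, with remaining service time $(i-\frac12)\tau/N$. Let tasks arrive at the times $i\tau/N$ for $1\le i\le\nu=\lfloor N/2\rfloor$. Under JSQ, with probability tending to one no new service ends by $u=\nu\tau/N$. In that case $v_0\le1$ and $Q_2=0$ on $[0,u]$.

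Apply Lemma 14 on $[0,u]$ with $k=\lfloor N\log d/(64d)\rfloor$, which tends to infinity. Here $\nu p\ge Nd^{-1/16}/9\ge2k$. So with probability tending to one, JSQ($d$) has $v_0>k$ or $Q_2>k$ at some time in $[0,u]$. Thus $\mathbb P(\Delta\ge k)\to1$. ∎

*Proof of Theorem 2(ii).* Put
$$k=\Big\lfloor\frac\alpha8\min\Big\{\frac{N\log d}d,N^{1-\alpha}\Big\}\Big\rfloor,\qquad h=\frac{\min\{k^2,N\}}{N\log^2N}.$$
Then $\min\{k,N/k\}\ge cN^\alpha$ for some $c>0$. Consider the windows $[jh,(j+1)h]$ contained in $[0,T]$.

With probability tending to one, every window contains at least $Nh/2$ arrivals and at most $N/4$ completions of JSQ($d$). The second assertion follows from (8), since the lines in Lemma 6 now start at Poisson and i.i.d. points of total intensity at most $2N$. In Lemma 14 we have $p\ge N^{-\alpha/2}/4$, and so $\nu p/k\to\infty$. By a Chernoff bound and a union bound, with probability tending to one every window contains a time at which JSQ($d$) has $v_0>k$ or $Q_2>k$.

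Now let $N-V(t)$ be the number of tasks in an infinite-server queue with the same input and service times as the JSQ system. Until $V$ first reaches zero, JSQ has $v_0=V$ and $Q_2=0$. We have $\mathbb EV(t)=N-\lambda(N)+O(1)$. The central limit theorem for Poisson and binomial variables gives $\liminf\mathbb P(V(T/2)\le0)>0$.

The numbers of arrivals and departures of the infinite-server queue in $(s,t]$ are sums of independent Poisson and binomial variables, with means $O(N(t-s))$. Bernstein's inequality on a grid of mesh $1/N$ shows that, with probability tending to one,
$$|V(t)-V(s)|\le C\big(\sqrt{N|t-s|\log N}+\log N\big)\qquad\text{for all }s,t\le T.$$
For $|t-s|\le2h$ the right side is $o(\min\{k,\sqrt N\})$.

Let $\sigma$ be the first time that $V\le k/4$. With probability bounded away from zero, $\sigma\le T/2$ and $0<V\le k/2$ on $[\sigma,\sigma+2h]$. This interval contains a window, on which JSQ has $v_0\le k/2$ and $Q_2=0$. Hence $\Delta\ge k/2$ with probability bounded away from zero. ∎

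*Proof of Corollary 3.* Sufficiency follows from Theorem 1. If the condition fails, then $N\log d/d\ge cg(N)$ along a subsequence, for some $c>0$. Along it $d\le N/2$ eventually, so Theorem 2(i) applies. If $N^\alpha\le g(N)\le N^{1-\alpha}$, then $d\le N^{1-\alpha/2}$ eventually, and Theorem 2(ii) applies with $\alpha/2$ in place of $\alpha$. ∎

## 7. Conclusion

For every service time distribution and all $2\le d\le N/\log N$, the worst-case distance between JSQ($d$) and JSQ over a finite horizon has the exact order $N\log d/d$. The fluid and diffusion thresholds of [8] are two values of this one expression. They depend neither on exponential service times nor on the existence of a scaling limit.

For $d>N/\log N$ the term $\log^2N$ dominates our upper bound, and we have not determined whether it can be removed. Our constants depend on $T$, so the results do not cover stationary distributions. Preemptive disciplines with non-exponential service times are also outside the present argument.
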